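\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.25cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\LL}{\mathcal{L}}

\title[Epimorphism Problems]{Epimorphism Problems for Finitely Generated Groups and for Algebras in Congruence Modular Varieties}
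\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{68Q17, 20F10, 08B10}
\keywords{epimorphism, finitely presented group, equations, surjective constraint satisfaction, commutator, congruence modular variety}

\begin{document}

\begin{abstract}
We determine how hard it is to recognize that a fixed group is a quotient of a finitely presented group. For a finitely generated group $G$, the problem is:
\begin{align*}
&\Epi(G)\colon\\
&\textsc{input:}\text{ A finite presentation of a group }\Gamma.\\
&\textsc{problem:}\text{ Is there a surjective homomorphism }\Gamma\to G?
\end{align*}
We prove that $\Epi(G)$ is in $\PP$ if $G$ is abelian and is $\NP$-hard for every other $G$. In particular it is $\NP$-complete for every nonabelian finite group, which was known for simple groups and for dihedral groups whose order is not a power of $2$. We then prove that the same criterion separates $\PP$ from $\NP$-complete for all finite algebras in congruence modular varieties. As an application, the existence of a subgroup of index $k$ in a finitely presented group is $\NP$-complete for every $k\geq 3$.
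\end{abstract}

\maketitle

\section{Introduction}

Searching for finite quotients is a basic way to learn about a group given by generators and relations. It amounts to solving a system of equations. Goldmann and Russell showed that systems of equations with constants over a finite group are solvable in polynomial time if the group is abelian, and are $\NP$-complete otherwise \cite{GR}. Larose and Z\'adori extended this to finite algebras in congruence modular varieties \cite{LaroseZadori}, and Mayr classified systems without constants \cite{Mayr}. Promise versions were classified for monoids and groups by Larrauri and \v{Z}ivn\'y \cite{LZ} and by Larrauri, Mottet, and \v{Z}ivn\'y \cite{LMZ}, and for congruence modular varieties by Jamesson \cite{Jamesson}.

These results do not decide the complexity of finding quotients. The relators of a presentation contain no constants, so they always have the trivial solution. The difficulty lies entirely in the requirement that the solution generate the target.

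\begin{definition}
Let $G$ be a finitely generated group. The \emph{epimorphism problem} $\Epi(G)$ is the following.

\textsc{input:} A finite presentation of a group $\Gamma$, with relators written out as words.

\textsc{output:} \textsc{yes} if there is a surjective homomorphism $\Gamma\to G$, and \textsc{no} otherwise.
\end{definition}

Kuperberg and Samperton proved that $\Epi(G)$ is $\NP$-complete for nonabelian finite simple $G$, even when $\Gamma$ is the fundamental group of a homology $3$-sphere \cite{KS}. Friedl and L\"oh proved decidability for some classes of virtually abelian targets \cite{FL}. Elder, Shen, and Wei\ss{} determined the complexity for those classes, and proved that $\Epi(G)$ is $\NP$-complete when $G$ is a fixed nonabelian dihedral group whose order is not a power of $2$ \cite{ESW}. Samperton and Wei\ss{} showed that \emph{counting} homomorphisms to any nonabelian finite group is $\#\PP$-hard \cite{SW}, which does not imply that the decision problem is hard. To our knowledge, the classification of $\Epi(G)$ has remained open even for finite $G$.

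The problem makes sense for general algebras. We call an algebra \emph{finite} if its universe and its signature are finite.

\begin{definition}
Let $\A$ be a finite algebra. A solution in $\A$ of a system of term equations is \emph{generating} if its values generate $\A$. The problem $\Epi(\A)$ is the following.

\textsc{input:} A finite system of term equations in the signature of $\A$.

\textsc{output:} \textsc{yes} if the system has a generating solution in $\A$, and \textsc{no} otherwise.
\end{definition}

The next example, a case of Theorem \ref{IntroGroups}, shows that hardness need not come from any smaller target.

\begin{example}
Let $Q$ be the quaternion group of order $8$. Then $\Epi(H)$ is in $\PP$ for every proper subgroup and every proper quotient $H$ of $Q$, while $\Epi(Q)$ is $\NP$-complete.
\end{example}

Our first main result covers all finitely generated targets. They need not be finitely presented or have solvable word problem.

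\begin{theorem}[Proved as Theorem \ref{GroupDichotomy}]\label{IntroGroups}
Let $G$ be a finitely generated group. If $G$ is abelian, then $\Epi(G)$ is in $\PP$. Otherwise $\Epi(G)$ is $\NP$-hard, and it is $\NP$-complete if $G$ is finite.
\end{theorem}

The reductions give large gaps. For every $k$, it is $\NP$-hard to distinguish groups that map onto the free group of rank $2$ from groups whose $k$-dimensional linear representations all have abelian image (Proposition \ref{LinearGap}). It is also $\NP$-hard to distinguish groups that map onto a fixed nontrivial finitely generated perfect group from the trivial group (Proposition \ref{PerfectGap}).

Our second main result applies, for example, to rings, Lie rings, quasigroups, and lattices.

\begin{theorem}[Proved as Theorem \ref{ModularDichotomy}]
Let $\A$ be a finite algebra in a congruence modular variety. If $\A$ is abelian, then $\Epi(\A)$ is in $\PP$. Otherwise $\Epi(\A)$ is $\NP$-complete.
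\end{theorem}

The starting point is the hardness argument of \cite{Jamesson}, which builds on \cite{LZ,LMZ}. There a homomorphism from a power $\A^n$ is split into one piece per coordinate. Different pieces commute, so only boundedly many of them can be noncommutative, and these coordinates are selected. In congruence modular varieties the selection is made with projection kernels and the commutator.

For epimorphisms, nothing tells us in advance where a homomorphism fails to be abelian. It could be abelian on each of the powers used in a reduction and still be surjective. We therefore add relations between all pairs of generators. They force any failure of commutativity to appear already on a partial assignment of small size, and the selection can start there. This descent is modelled on rank arguments for moment matrices \cite{KhotSaket,GRT}. The passage from short lists of partial assignments to a global assignment is in the spirit of Barto and Kozik \cite{BK}. The use of commutators to control large powers of a perfect group with few generators and relations goes back to Wiegold \cite{Wiegold} and Bridson \cite{Bridson}. We do not use the PCP theorem.

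\section{Equivalence of epimorphism problems and systems of equations}

A system of term equations is a presentation of an algebra. Its solutions in $\A$ correspond to the homomorphisms from that algebra to $\A$, and the generating solutions correspond to the surjective homomorphisms. For groups, an equation $s=t$ is interchangeable with the relator $st^{-1}$. Hence our two definitions agree for finite groups.

\begin{proposition}\label{InNP}
For every finite algebra $\A$, the problem $\Epi(\A)$ is in $\NP$.
\end{proposition}

\begin{proof}
Guess the values of the unknowns, evaluate the equations, and check that the values generate $\A$.
\end{proof}

\section{Partial assignments and hardness from selections}

All of our reductions start from $3$-SAT. Throughout, $\Phi$ is a nonempty conjunction of clauses over a set $V$ of Boolean variables, and each clause involves three distinct variables.

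\begin{definition}
A \emph{cell} is a partial function $\alpha$ from $V$ to $\{0,1\}$, regarded as a set of pairs. Its \emph{size} is $|\alpha|=|\dom\alpha|$. Two cells are \emph{compatible} if their union is a cell. A cell is \emph{forbidden} if it makes all three literals of some clause of $\Phi$ false. An \emph{assignment to} $U\subseteq V$ is a cell with domain $U$.
\end{definition}

When a variable $v\notin\dom\alpha$ is understood, we write $\alpha0=\alpha\cup\{(v,0)\}$ and $\alpha1=\alpha\cup\{(v,1)\}$. The following notion plays the role that selection functions play in \cite{Jamesson}.

\begin{definition}\label{Selection}
Let $d\geq1$ and $\ell=5d$. A \emph{selection of depth $d$} for $\Phi$ is a set $\LL$ of cells of size at most $2\ell$ with the following properties.
\begin{enumerate}
\item $\LL\neq\emptyset$.
\item If $\alpha\in\LL$, $|\alpha|<\ell$, and $v\notin\dom\alpha$, then $\alpha0\in\LL$ or $\alpha1\in\LL$.
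\item No $\alpha\in\LL$ with $|\alpha|\leq\ell$ is forbidden.
\item There are no cells $\alpha_1,\dots,\alpha_{2^d},\beta_1,\dots,\beta_{2^d}$ of size at most $\ell$ such that, for all $i$ and $j$,
\[\alpha_i\cup\beta_j\in\LL\iff i=j.\]
\end{enumerate}
\end{definition}

Property (2) says nothing about cells of size at least $\ell$. The next lemma shows that a selection cannot consist of such cells only.

\begin{lemma}\label{Descent}
A selection of depth $d$ contains a cell of size less than $2d$.
\end{lemma}

\begin{proof}
Let $\gamma\in\LL$ have minimum size $r$. Let $\alpha_1,\dots,\alpha_L$ be the subsets of $\gamma$ of size $\lceil r/2\rceil$, and put $\beta_i=\gamma\setminus\alpha_i$. All of these cells have size at most $\ell$, and $\alpha_i\cup\beta_i=\gamma\in\LL$. For $i\neq j$, the cell $\alpha_i\cup\beta_j$ omits the nonempty set $\alpha_j\setminus\alpha_i$. It is therefore smaller than $\gamma$ and is not in $\LL$. Property (4) gives
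\[2^d>L=\binom{r}{\lceil r/2\rceil}\geq 2^{\lfloor r/2\rfloor},\]
so $r<2d$.
\end{proof}

\begin{proposition}\label{SelectionSat}
If $\Phi$ has a selection of some depth $d$, then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is unsatisfiable. We claim that each $\alpha\in\LL$ with $|\alpha|\leq\ell-3$ has two incompatible extensions in $\LL$ of size at most $|\alpha|+3$.

For each $v\in V$, use (2) to choose an extension $\alpha_v\in\LL$ of $\alpha$ with domain $\dom\alpha\cup\{v\}$. Put $x(v)=\alpha_v(v)$. The assignment $x$ falsifies some clause, with set of variables $W$ say. By (2), there is an extension $\beta\in\LL$ of $\alpha$ with domain $\dom\alpha\cup W$. By (3), $\beta$ is not forbidden, so $\beta(v)\neq x(v)$ for some $v\in W$. Then $\beta$ and $\alpha_v$ are incompatible, which proves the claim.

Start with the cell given by Lemma \ref{Descent} and apply the claim repeatedly. After $j\leq d$ rounds we have $2^j$ pairwise incompatible members of $\LL$, each of size less than $2d+3j$. For $j=d$, call them $\alpha_1,\dots,\alpha_{2^d}$ and put $\beta_i=\alpha_i$. This contradicts (4).
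\end{proof}

\section{Background on groups}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The derived subgroup of $G$ is $G'$, and $G$ is \emph{perfect} if $G'=G$. For normal subgroups $K,L,N$ of a group we have $[K,L]\leq K\cap L$ and $[KL,N]=[K,N][L,N]$. A product of finitely many solvable normal subgroups is solvable.

\begin{lemma}\label{Centralizers}
Let $F$ be a field and let $a_1,\dots,a_L,b_1,\dots,b_L\in\GL_k(F)$. If $[a_i,b_j]\neq1$ holds exactly when $i=j$, then $L\leq k^2$.
\end{lemma}

\begin{proof}
Let $C_j$ be the vector space of $k\times k$ matrices that commute with $b_1,\dots,b_j$. Then $a_j\in C_{j-1}\setminus C_j$. Hence $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_L$, and $\dim C_0=k^2$.
\end{proof}

\begin{proposition}\cite{Hall}\label{HallTheorem}
Every finitely generated metabelian group is residually finite.
\end{proposition}

\begin{corollary}\label{TwoCases}
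If $G$ is finitely generated and all finite quotients of $G$ are abelian, then $G'=G''$.
\end{corollary}

\begin{proof}
By Proposition \ref{HallTheorem}, $G/G''$ embeds into the product of its finite quotients. It is therefore abelian.
\end{proof}

\section{Varieties and commutators}

We recall what we need from \cite{FM}. The congruence lattice of $\A$ is $\Con\A$, with least element $0$ and greatest element $1$. The congruence generated by a pair $(p,p')$ is $\Theta(p,p')$. A \emph{polynomial} of $\A$ is a term operation in which some arguments have been fixed to elements of $A$. A \emph{Mal'cev term} of $\A$ is a term $m$ such that $m(x,x,y)=y=m(y,x,x)$ holds in $\A$.

\begin{definition}
For $\theta,\psi\in\Con\A$, let $M(\theta,\psi)$ be the subalgebra of $\A^4$ generated by the matrices
\[\begin{pmatrix}a&a\\a'&a'\end{pmatrix}\ \text{ with }a\mathrel\theta a',\qquad\begin{pmatrix}b&b'\\b&b'\end{pmatrix}\ \text{ with }b\mathrel\psi b'.\]
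The \emph{commutator} $[\theta,\psi]$ is the least congruence $\delta$ with this property: if the top row of a matrix in $M(\theta,\psi)$ lies in $\delta$, then so does its bottom row.

The algebra $\A$ is \emph{abelian} if $[1,1]=0$. It is \emph{nilpotent} if the series $1,\ [1,1],\ [[1,1],1],\dots$ reaches $0$.
\end{definition}

For a surjective homomorphism $f\colon\C\to\B$ and $\theta\in\Con\C$, we denote by $f(\theta)$ the congruence of $\B$ generated by the image of $\theta$.

\begin{proposition}\cite[Chapters 3--6]{FM}\label{CommutatorFacts}
The following hold in a congruence modular variety.
\begin{enumerate}
\item $[\theta,\psi]=[\psi,\theta]\leq\theta\wedge\psi$, and the commutator distributes over joins.
\item If $f$ is a surjective homomorphism, then $f(\theta\vee\psi)=f(\theta)\vee f(\psi)$ and $f([\theta,\psi])=[f(\theta),f(\psi)]$.
\item Every solvable algebra, and so every nilpotent algebra, has a Mal'cev term.
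\item If $\A$ is abelian, then there is an abelian group on $A$ such that $x-y+z$ commutes with the basic operations of $\A$.
\end{enumerate}
\end{proposition}

Let $\A$ have a Mal'cev term $m$, and fix a \emph{base point} $(p,q)\in A^2$. For a binary polynomial $t$, define
\[\partial t(x,y)=m\Big(m\big(t(x,y),t(x,q),t(p,q)\big),\,t(p,y),\,t(p,q)\Big).\]
The Mal'cev identities give
\begin{equation}\label{Absorbing}
\partial t(p,y)=\partial t(x,q)=t(p,q)\quad\text{for all }x,y\in A.
\end{equation}
The next lemma is a form of the known description of the commutator by absorbing polynomials (see \cite{AM}). We include a proof.

\begin{lemma}\label{Principal}
Let $\A$ have a Mal'cev term and let $p,p',q,q'\in A$. Then $[\Theta(p,p'),\Theta(q,q')]$ is generated by the pairs $(\partial t(p',q'),t(p,q))$, where $t$ ranges over the binary polynomials of $\A$ and the base point is $(p,q)$.
\end{lemma}

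\begin{proof}
In the presence of a Mal'cev term, reflexive subuniverses of $\A^2$ are congruences. So $\Theta(p,p')$ consists of the pairs $(g(p),g(p'))$ with $g$ a unary polynomial, and likewise for $\Theta(q,q')$. It follows that $M(\Theta(p,p'),\Theta(q,q'))$ consists of the matrices
\[\begin{pmatrix}t(p,q)&t(p,q')\\t(p',q)&t(p',q')\end{pmatrix}\]
with $t$ a binary polynomial. Let $\delta$ be the congruence generated by the pairs in the statement. By \eqref{Absorbing}, the matrix of $\partial t$ has equal entries in its top row, and its bottom row is $(t(p,q),\partial t(p',q'))$. Hence $\delta$ is contained in the commutator.

For the converse, suppose that $t(p,q)\mathrel\delta t(p,q')$, and put $c=t(p',q)$. We must show that $c\mathrel\delta t(p',q')$. Let $s(x,y)=m(t(x,y),t(x,q),c)$. Then $s(x,q)=c$ for all $x$, while $s(p',q')=t(p',q')$ and $s(p,q')\mathrel\delta c$. Therefore
\[c=s(p,q)\mathrel\delta\partial s(p',q')=m\big(t(p',q'),s(p,q'),c\big)\mathrel\delta t(p',q').\qedhere\]
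\end{proof}

\section{Tractability results}

Both algorithms in this section are standard.

\begin{proposition}\label{AbelianGroups}
If $G$ is a finitely generated abelian group, then $\Epi(G)$ is in $\PP$.
\end{proposition}

\begin{proof}
Write $G\cong\bigoplus_{i\geq1}\mathbb Z/g_i\mathbb Z$, where $g_i\geq0$, $g_{i+1}\mid g_i$, and almost all $g_i$ equal $1$. The corresponding invariants $c_i$ of $\Gamma/\Gamma'$ can be computed in polynomial time from the Smith normal form of the relation matrix \cite{KB}. The group $\Gamma$ maps onto $G$ if and only if $g_i\mid c_i$ for all $i$.
\end{proof}

\begin{proposition}\label{AbelianAlgebras}
If $\A$ is a finite abelian algebra in a congruence modular variety, then $\Epi(\A)$ is in $\PP$.
\end{proposition}

\begin{proof}
By Proposition \ref{CommutatorFacts}(4), the graph of each basic operation is a coset in a power of a fixed finite abelian group. After introducing an unknown for each subterm, we can therefore solve a system of equations by linear algebra, even if the values of some unknowns are prescribed (compare \cite{LaroseZadori}). In a generating solution, the values of at most $|A|$ unknowns already generate $\A$. We try all of the polynomially many choices of such unknowns and values.
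\end{proof}

\section{Hardness results}

Fix a finitely generated group $G$, a finite nonempty generating set $S$ closed under inverses, and integers $\ell,M\geq1$.

\begin{definition}\label{Presentation}
Take a letter $s_\alpha$ for each $s\in S$ and each cell $\alpha$ with $|\alpha|\leq\ell$. For a word $w$ in these letters and their inverses, not necessarily reduced, let $\var(w)$ be the union of the domains of the cells occurring in $w$. For a cell $x$ with $\var(w)\subseteq\dom x$, define $w(x)\in G$ by substituting
\[s_\alpha\mapsto\begin{cases}s&\text{if }\alpha\subseteq x,\\1&\text{otherwise.}\end{cases}\]
The group $\Gamma_{\ell,M}(\Phi)$ is generated by the letters $s_\alpha$. Its relators are the words $w$ of length at most $M$ such that $w(x)=1$ for every assignment $x$ to $\var(w)$ that is not forbidden.
\end{definition}

In particular, two words that have the same value at every assignment to $V$ are equal in $\Gamma_{\ell,M}(\Phi)$, provided that their total length is at most $M$.

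\begin{lemma}\label{Completeness}
The presentation of $\Gamma_{\ell,M}(\Phi)$ can be computed from $\Phi$ in polynomial time. If $\Phi$ is satisfiable, then $\Gamma_{\ell,M}(\Phi)$ maps onto $G$.
\end{lemma}

\begin{proof}
There are polynomially many words of length at most $M$, and at most $2^{\ell M}$ assignments have to be checked for each. Every $w(x)$ is a product of at most $M$ elements of $S$. The finite table recording which such products equal $1$ is built into the algorithm.

If $x$ satisfies $\Phi$, then no restriction of $x$ is forbidden. So $w\mapsto w(x)$ sends every relator to $1$. The resulting homomorphism is surjective because it sends $s_\emptyset$ to $s$.
\end{proof}

The first soundness statement holds for every $G$.

\begin{proposition}\label{LinearGap}
Let $k\geq1$, choose $d\geq 1$ with $2^d>k^2$, and let $\ell=5d$ and $M=8$. If $\Phi$ is unsatisfiable, then for every field $F$, every homomorphism $\Gamma_{\ell,M}(\Phi)\to\GL_k(F)$ has abelian image.
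\end{proposition}

\begin{proof}
By Definition \ref{Presentation}, the following hold in $\Gamma_{\ell,M}(\Phi)$ for all $s,t\in S$ and all cells of size at most $\ell$:
\begin{enumerate}
\item[(a)] $[s_\alpha,t_\beta]=1$ if $\alpha$ and $\beta$ are incompatible;
\item[(b)] $[s_\alpha,t_\beta]=[s_{\alpha'},t_{\beta'}]$ if $\alpha\cup\beta=\alpha'\cup\beta'$;
\item[(c)] $s_\alpha=s_{\alpha0}s_{\alpha1}$ if $|\alpha|<\ell$ and $v\notin\dom\alpha$;
\item[(d)] $s_\alpha=1$ if $\alpha$ is forbidden.
\end{enumerate}
For (a) and (b), note that $[s_\alpha,t_\beta]$ has value $[s,t]$ at assignments that extend both $\alpha$ and $\beta$, and value $1$ at all others.

Suppose that $f\colon\Gamma_{\ell,M}(\Phi)\to\GL_k(F)$ has nonabelian image. Let $\LL$ be the set of unions $\alpha\cup\beta$ such that $|\alpha|,|\beta|\leq\ell$ and $[f(s_\alpha),f(t_\beta)]\neq1$ for some $s,t\in S$. By (a), these unions are cells. By (b), for all cells $\alpha,\beta$ of size at most $\ell$,
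\begin{equation}\label{LiveGroup}
\alpha\cup\beta\in\LL\iff[f(s_\alpha),f(t_\beta)]\neq1\text{ for some }s,t\in S.
\end{equation}
We check the four properties in Definition \ref{Selection}.

Property (1) holds because the images of some two generators do not commute.

For (2), suppose that $|\alpha|<\ell$ and that neither $\alpha0$ nor $\alpha1$ is in $\LL$. By \eqref{LiveGroup} and (a), the elements $f(s_{\alpha0})$ and $f(s_{\alpha1})$ for $s\in S$ generate an abelian group. By (c), this group contains every $f(s_\alpha)$. Hence $\alpha=\alpha\cup\alpha\notin\LL$.

Property (3) follows from (d) and \eqref{LiveGroup} with $\beta=\alpha$.

For (4), suppose that $\alpha_i\cup\beta_j\in\LL$ exactly when $i=j$, where $1\leq i,j\leq2^d$. For each $i$, choose $s,t\in S$ such that $a_i=f(s_{\alpha_i})$ and $b_i=f(t_{\beta_i})$ do not commute. By \eqref{LiveGroup}, $[a_i,b_j]=1$ for $i\neq j$. Lemma \ref{Centralizers} then gives $2^d\leq k^2$, contrary to the choice of $d$.

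Thus $\LL$ is a selection of depth $d$, and $\Phi$ is satisfiable by Proposition \ref{SelectionSat}.
\end{proof}

This suffices when $G$ has a nonabelian finite quotient. For the remaining groups we use the fact that their derived subgroup is perfect.

\begin{proposition}\label{PerfectGap}
Suppose that $G'=G''$. There is an $M$, depending only on $G$ and $S$, such that $\Gamma_{1,M}(\Phi)$ is abelian for every unsatisfiable $\Phi$. If $G$ is perfect, then $M$ can be chosen so that $\Gamma_{1,M}(\Phi)$ is trivial for every unsatisfiable $\Phi$.
\end{proposition}

\begin{proof}
Put $\Gamma=\Gamma_{1,M}(\Phi)$. The words used below have lengths bounded in terms of $G$ and $S$, and we take $M$ large enough for all of the equations between them. Throughout, $\lambda$ is a cell of size $1$, and $\mu,\nu$ are cells of size at most $1$. Define
\[X_\lambda=\{s_\lambda:s\in S\}\cup\{[s_\lambda,t_\mu]:s,t\in S,\ |\mu|\leq1\},\]
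and let $K_\lambda\leq\Gamma$ be the subgroup generated by $X_\lambda$. Every word in $X_\lambda$ has value $1$ at assignments that do not extend $\lambda$.

\emph{Step 1: a family of words.} Let $y\in G'$. Since $G'=G''$, we can fix an expression $y=\prod_i[y_i,y_i']$ in which each $y_i$ and each $y_i'$ is written as a product of conjugates $[s,t]^g$, with $s,t\in S$ and $g$ a word over $S$. Let $g_\lambda$ be obtained from $g$ by attaching the subscript $\lambda$ to each letter. In every $y_i$, replace $[s,t]^g$ by $[s_\lambda,t_\mu]^{g_\lambda}$. In every $y_i'$, replace it by $[s_\lambda,t_\nu]^{g_\lambda}$. Call the resulting word $y\langle\lambda,\mu,\nu\rangle$.

This word represents an element of $K_\lambda\cap\Gamma''$. Its value is $y$ at assignments that extend all of $\lambda,\mu,\nu$. At any other assignment, each commutator $[y_i,y_i']$ has an entry of value $1$, so the word has value $1$. We only use $y=[s,t]$ and $y=[[s,t],r]$ with $r,s,t\in S$, so these words have bounded length.

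\emph{Step 2: $K_\lambda$ is normal.} We have $r_\nu^{-1}=(r^{-1})_\nu$ in $\Gamma$, so it suffices to conjugate the elements of $X_\lambda$ by the letters $r_\nu$. First, $(s_\lambda)^{r_\nu}=s_\lambda[s_\lambda,r_\nu]\in K_\lambda$. Second, comparing values gives
\[[s_\lambda,t_\mu]^{r_\nu}=[s_\lambda,t_\mu]\cdot y\langle\lambda,\mu,\nu\rangle\in K_\lambda,\qquad\text{where }y=[[s,t],r].\]

\emph{Step 3: splitting $\Gamma'$.} Let $v\in V$, and put $\lambda_0=\{(v,0)\}$ and $\lambda_1=\{(v,1)\}$. Comparing values gives
\[[s_\mu,t_\nu]=y\langle\lambda_0,\mu,\nu\rangle\cdot y\langle\lambda_1,\mu,\nu\rangle,\qquad\text{where }y=[s,t].\]
The elements on the left generate $\Gamma'$ as a normal subgroup. By Steps 1 and 2,
\begin{equation}\label{Split}
\Gamma'=\Gamma''\qquad\text{and}\qquad\Gamma'\leq K_{\lambda_0}K_{\lambda_1}.
\end{equation}

\emph{Step 4: using the clauses.} For an assignment $x$ to $V$, let $N_x$ be the intersection of the normal subgroups $K_\lambda$ with $\lambda\subseteq x$. Since $\Phi$ is unsatisfiable, $x$ contains cells $\lambda,\lambda',\lambda''$ of size $1$ whose union is forbidden. Let $a\in X_\lambda$, $b\in X_{\lambda'}$, and $c\in X_{\lambda''}$. An assignment to $\var([[a,b],c])$ that is not forbidden fails to extend one of $\lambda,\lambda',\lambda''$. Hence $[[a,b],c]$ is a relator.

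So every such $[a,b]$ lies in the centralizer $Z$ of $K_{\lambda''}$, which is a normal subgroup. The images of $K_\lambda$ and $K_{\lambda'}$ in $\Gamma/Z$ therefore commute, which means that $[[K_\lambda,K_{\lambda'}],K_{\lambda''}]=1$. In particular, $N_x$ is solvable.

Since $\Gamma'$ is perfect, it equals the iterated commutator $[\dots[\Gamma',\Gamma'],\dots,\Gamma']$ with one entry for each variable $v$. Bound the entry for $v$ by \eqref{Split} and expand. This gives
\[\Gamma'\leq\prod_{x\in\{0,1\}^V}N_x.\]
Thus $\Gamma'$ is both solvable and perfect, so it is trivial.

Finally, suppose that $G$ is perfect. Write each $s\in S$ as a product of commutators of words over $S$, and attach the subscript $\mu$ to all letters. For large enough $M$, this shows that $s_\mu\in\Gamma'$. Hence $\Gamma=\Gamma'=1$.
\end{proof}

We can now prove the classification for groups.

\begin{theorem}\label{GroupDichotomy}
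Let $G$ be a finitely generated group. If $G$ is abelian, then $\Epi(G)$ is in $\PP$. Otherwise $\Epi(G)$ is $\NP$-hard under polynomial-time many-one reductions, and it is $\NP$-complete if $G$ is finite.
\end{theorem}

\begin{proof}
The abelian case is Proposition \ref{AbelianGroups}, and membership in $\NP$ for finite $G$ is Proposition \ref{InNP}. Let $G$ be nonabelian. By Lemma \ref{Completeness}, it suffices to choose $\ell$ and $M$ so that $\Gamma_{\ell,M}(\Phi)$ does not map onto $G$ when $\Phi$ is unsatisfiable.

If $G$ has a nonabelian finite quotient $H$, then $H$ embeds in $\GL_{|H|}(\mathbb Q)$, and we apply Proposition \ref{LinearGap} with $k=|H|$. Otherwise $G'=G''$ by Corollary \ref{TwoCases}, and we apply Proposition \ref{PerfectGap}.
\end{proof}

\section{Congruence Modular Varieties}

In this section, $\A$ is a finite nonabelian algebra in a congruence modular variety. Choose $d$ with $2^d>|\Con\A|$, and put $\ell=5d$ and $M=(|A|+2)\ell$.

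Let $J$ be the set of functions $\{0,1\}^V\to A$ that depend on at most $\ell$ variables. For $U\subseteq V$, let $J_U$ consist of the members of $J$ that depend only on variables in $U$. Let $\C_U$ be the subalgebra of $\A^{\{0,1\}^V}$ generated by $J_U$. We write $\bar a$ for the constant function with value $a$. For $|\alpha|\leq\ell$, we write $\langle a,b\rangle_\alpha\in J$ for the function that equals $b$ at assignments extending $\alpha$ and equals $a$ elsewhere.

\begin{definition}
The system $\Sigma(\Phi)$ has one unknown for each $u\in J$, also denoted by $u$. It has two kinds of equations.
\begin{enumerate}
\item[(E1)] For each $U\subseteq V$ with $|U|\leq M$, choose for every $p\in C_U$ a term $t_p$ in the unknowns $J_U$ that evaluates to $p$, with $t_u=u$ for $u\in J_U$. For each basic operation $g$ and all $p_1,\dots,p_r\in C_U$, include the equation
\[g(t_{p_1},\dots,t_{p_r})=t_{g(p_1,\dots,p_r)}.\]
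\item[(E2)] For each forbidden cell $\alpha$ with $|\alpha|\leq\ell$ and all $a,b\in A$, include the equation $\bar a=\langle a,b\rangle_\alpha$.
\end{enumerate}
\end{definition}

A map $f\colon J\to A$ satisfies (E1) exactly when $f|_{J_U}$ extends to a homomorphism $f_U\colon\C_U\to\A$ for each $U$ with $|U|\leq M$. These extensions are unique, so $f_{U'}$ extends $f_U$ whenever $U\subseteq U'$.

\begin{lemma}\label{AlgebraCompleteness}
The system $\Sigma(\Phi)$ can be computed in polynomial time. If $\Phi$ is satisfiable, then $\Sigma(\Phi)$ has a solution that takes every value in $A$.
\end{lemma}

\begin{proof}
We store each member of $J$ as its set of essential variables together with a table. There are polynomially many members of $J$ and polynomially many sets $U$. Each $\C_U$ embeds in $\A^{\{0,1\}^U}$, so it has bounded size.

If $x$ satisfies $\Phi$, put $f(u)=u(x)$. Evaluation at $x$ is a homomorphism, which gives (E1). No forbidden cell is contained in $x$, which gives (E2). Finally, $f(\bar a)=a$.
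\end{proof}

For the next two lemmas, let $f$ be a generating solution of $\Sigma(\Phi)$. Choose at most $|A|$ members of $J$ whose images generate $\A$, and let $U_0$ be the set of variables on which they depend. Then $|U_0|\leq|A|\ell$, and $f_U$ is surjective whenever $U_0\subseteq U$ and $|U|\leq M$.

The first lemma adapts the argument with projection kernels from \cite[Section 9]{Jamesson}. It is also closely related to the modular version of J\'onsson's lemma \cite[Chapter 10]{FM}.

\begin{lemma}\label{NotNilpotent}
If $\A$ is not nilpotent, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Choose a quotient $\B$ of $\A$ that is not nilpotent but whose proper quotients are all nilpotent. Let $\mu\neq0$ be the congruence at which the series $1,[1,1],[[1,1],1],\dots$ of $\B$ stabilizes. Then $[\mu,1]=\mu$. By Proposition \ref{CommutatorFacts}(2), $\mu$ lies below every nonzero congruence of $\B$. Hence $[\mu,\theta]\in\{0,\mu\}$ for all $\theta\in\Con\B$. Let $\delta$ be the join of all $\theta$ with $[\mu,\theta]=0$. Then $[\mu,\delta]=0$, so $\delta\neq1$.

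Let $U_0\subseteq U$ with $|U|\leq M$, and let $h_U\colon\C_U\to\B$ be $f_U$ followed by the quotient map. For an assignment $\omega$ to $U$, let $\eta_\omega\in\Con\C_U$ be the kernel of evaluation at $\omega$. We claim that there is exactly one $\omega$ with $h_U(\eta_\omega)\leq\delta$.

Suppose that there is none, so that $[\mu,h_U(\eta_\omega)]=\mu$ for every $\omega$. List the assignments to $U$ as $\omega_1,\dots,\omega_r$. By Proposition \ref{CommutatorFacts},
\begin{align*}
\mu&=[\dots[\mu,h_U(\eta_{\omega_1})],\dots,h_U(\eta_{\omega_r})]\\
&\leq h_U\big([\dots[1,\eta_{\omega_1}],\dots,\eta_{\omega_r}]\big)
\leq h_U(\eta_{\omega_1}\wedge\dots\wedge\eta_{\omega_r})=0,
\end{align*}
a contradiction. For uniqueness, let $\omega\neq\omega'$ and $p,q\in C_U$. Some $u\in J_U$ depending on a single variable satisfies $u(\omega)=p(\omega)$ and $u(\omega')=q(\omega')$. Hence $\eta_\omega\vee\eta_{\omega'}=1$, and the images of these two congruences cannot both lie below $\delta$. This proves the claim. Call the unique assignment $\omega_U$.

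Let $U_0\subseteq U\subseteq U'$ with $|U'|\leq M$, and put $\omega=\omega_{U'}|_U$. Then $\eta_\omega\subseteq\eta_{\omega_{U'}}$, so $h_U(\eta_\omega)\leq\delta$. Thus $\omega_U=\omega_{U'}|_U$. Define an assignment $x$ to $V$ by $x(v)=\omega_{U_0\cup\{v\}}(v)$.

Suppose that $x$ falsifies a clause with set of variables $W$. Put $U=U_0\cup W$, $\omega=\omega_U$, and $\alpha=x|_W$. Then $\alpha$ is forbidden and $\alpha\subseteq\omega$. Given $p,q\in C_U$, let $a=p(\omega)$ and $b=q(\omega)$. We have $p\mathrel{\eta_\omega}\bar a$ and $\langle a,b\rangle_\alpha\mathrel{\eta_\omega}q$, while $h_U(\bar a)=h_U(\langle a,b\rangle_\alpha)$ by (E2). Therefore $h_U(\eta_\omega)=1$, contrary to $h_U(\eta_\omega)\leq\delta$. So $x$ satisfies $\Phi$.
\end{proof}

For nilpotent algebras the projection kernels need not single out an assignment. We construct a selection instead.

\begin{lemma}\label{MalcevCase}
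If $\A$ has a Mal'cev term $m$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
For $|\alpha|\leq\ell$, define
\[\theta_\alpha=\bigvee_{a,b\in A}\Theta\big(f(\bar a),f(\langle a,b\rangle_\alpha)\big)\in\Con\A.\]
By (E2), $\theta_\alpha=0$ if $\alpha$ is forbidden.

Let $T=\dom\alpha$, and suppose that $u,u'\in J_T$ agree at all assignments not extending $\alpha$. Let $a$ and $b$ be their respective values at $\alpha$. Then $u'=m(\langle a,b\rangle_\alpha,\bar a,u)$ in $\C_T$. Applying $f_T$, we obtain
\begin{equation}\label{OneCell}
f(u')\mathrel{\theta_\alpha}m(f(\bar a),f(\bar a),f(u))=f(u).
\end{equation}
If $|\alpha|<\ell$ and $v\notin\dom\alpha$, we can apply \eqref{OneCell} to the sequence $\bar a,\ \langle a,b\rangle_{\alpha0},\ \langle a,b\rangle_\alpha$. This gives
\begin{equation}\label{SplitCongruence}
\theta_\alpha\leq\theta_{\alpha0}\vee\theta_{\alpha1}.
\end{equation}

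Next we show that
\begin{equation}\label{JoinAll}
\bigvee_{|\alpha|\leq\ell}\theta_\alpha=1.
\end{equation}
Every $u\in J$ can be turned into a constant function by changing one entry of its table at a time, and the images of the constant functions are related by $\theta_\emptyset$. By \eqref{OneCell}, $f(J)$ therefore lies in a single class of the join. This class contains the nonempty subuniverse $f_\emptyset(C_\emptyset)$, so it is itself a subuniverse. Since $f(J)$ generates $\A$, the class is all of $A$.

We now claim that, for cells $\alpha,\beta$ of size at most $\ell$,
\begin{equation}\label{UnionOnly}
[\theta_\alpha,\theta_\beta]\text{ depends only on }\alpha\cup\beta,\text{ and is }0\text{ if }\alpha,\beta\text{ are incompatible.}
\end{equation}
By distributivity and Lemma \ref{Principal}, this commutator is generated by the pairs
\begin{equation}\label{Pairs}
\Big(\partial t\big(f(\langle a,b\rangle_\alpha),f(\langle c,e\rangle_\beta)\big),\ t\big(f(\bar a),f(\bar c)\big)\Big).
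\end{equation}
Here $a,b,c,e\in A$, $t$ is a binary polynomial of $\A$, and the base point is $(f(\bar a),f(\bar c))$. Fix $a,b,c,e,t$, and put $U=U_0\cup\dom\alpha\cup\dom\beta$. This set has size at most $M$ and depends only on $\alpha\cup\beta$. Since $f_U$ is surjective, we can lift the constants of $t$ to obtain a polynomial $\tilde t$ of $\C_U$. The first entry of \eqref{Pairs} is then $f_U(w)$, where
\[w=\partial\tilde t\big(\langle a,b\rangle_\alpha,\langle c,e\rangle_\beta\big)\]
is formed with base point $(\bar a,\bar c)$. In the coordinate $x\in\{0,1\}^V$, the polynomial $\tilde t$ acts as a polynomial $t_x$ of $\A$. By \eqref{Absorbing}, with base point $(a,c)$,
\[w(x)=\begin{cases}\partial t_x(b,e)&\text{if }\alpha\cup\beta\subseteq x,\\t_x(a,c)&\text{otherwise.}\end{cases}\]
Thus $w$ depends on $\alpha$ and $\beta$ only through their union. If they are incompatible, then $w=\tilde t(\bar a,\bar c)$, and the two entries of \eqref{Pairs} coincide. This proves \eqref{UnionOnly}.

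Let $\LL$ be the set of unions $\alpha\cup\beta$ with $|\alpha|,|\beta|\leq\ell$ and $[\theta_\alpha,\theta_\beta]\neq0$. By \eqref{UnionOnly}, $\LL$ is a set of cells, and for all $\alpha,\beta$ of size at most $\ell$ we have $\alpha\cup\beta\in\LL$ if and only if $[\theta_\alpha,\theta_\beta]\neq0$. We check Definition \ref{Selection}.

Property (1) follows from $[1,1]\neq0$, \eqref{JoinAll}, and distributivity. Property (2) holds because \eqref{SplitCongruence} and \eqref{UnionOnly} give
\[[\theta_\alpha,\theta_\alpha]\leq[\theta_{\alpha0},\theta_{\alpha0}]\vee[\theta_{\alpha1},\theta_{\alpha1}].\]
Property (3) holds because $\theta_\alpha=0$ for forbidden $\alpha$. If (4) failed, then $[\theta_{\alpha_i},\theta_{\beta_i}]\neq0=[\theta_{\alpha_j},\theta_{\beta_i}]$ for all $i\neq j$. The $2^d$ congruences $\theta_{\alpha_i}$ would then be distinct, contrary to the choice of $d$.

By Proposition \ref{SelectionSat}, $\Phi$ is satisfiable.
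\end{proof}

\begin{theorem}\label{ModularDichotomy}
Let $\A$ be a finite algebra in a congruence modular variety. If $\A$ is abelian, then $\Epi(\A)$ is in $\PP$. Otherwise $\Epi(\A)$ is $\NP$-complete.
\end{theorem}

\begin{proof}
In view of Propositions \ref{InNP} and \ref{AbelianAlgebras}, only hardness remains. If $\Phi$ is satisfiable, then $\Sigma(\Phi)$ has a generating solution by Lemma \ref{AlgebraCompleteness}. Conversely, suppose that $\Sigma(\Phi)$ has a generating solution. If $\A$ is not nilpotent, then $\Phi$ is satisfiable by Lemma \ref{NotNilpotent}. If $\A$ is nilpotent, then it has a Mal'cev term by Proposition \ref{CommutatorFacts}(3), and Lemma \ref{MalcevCase} applies.
\end{proof}

The same dichotomy holds if we ask for a solution that takes every value in $A$, as in the surjective constraint satisfaction problem. Indeed, Lemma \ref{AlgebraCompleteness} produces such a solution, every such solution is generating, and the algorithm of Proposition \ref{AbelianAlgebras} can prescribe all $|A|$ values.

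A ring is abelian exactly when all of its products are $0$, and a lattice is abelian exactly when it has one element. So we obtain:

\begin{corollary}
Let $\A$ be a finite ring or a finite lattice. If $\A$ is a ring in which all products are $0$, or a one-element lattice, then $\Epi(\A)$ is in $\PP$. Otherwise $\Epi(\A)$ is $\NP$-complete.
\end{corollary}

\section{Subgroup Index Results}

Kuperberg and Samperton showed that the existence of a subgroup of index $k$ is $\NP$-complete for each $k\geq5$ \cite{KS}. Our reductions cover all indices.

\begin{corollary}
Fix $k\geq2$. Deciding whether a finitely presented group has a subgroup of index $k$ is in $\PP$ if $k=2$ and is $\NP$-complete if $k\geq3$.
\end{corollary}

\begin{proof}
For $k=2$ this is $\Epi(\mathbb Z/2\mathbb Z)$. In general, a subgroup of index $k$ exists exactly when there is a transitive action on $k$ points, so the problem is in $\NP$.

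For $k\geq5$, apply Lemma \ref{Completeness} and Proposition \ref{PerfectGap} to the alternating group of degree $k$. The resulting group acts transitively on $k$ points if $\Phi$ is satisfiable, and is trivial otherwise.

For $k=3$, let $G$ be the symmetric group of degree $3$ and put $p=2$. For $k=4$, let $G$ be the alternating group of degree $4$ and put $p=3$. In both cases $G$ is generated by the set $S$ of its elements of order $p$. Let $\Gamma$ be the group from Proposition \ref{LinearGap} for this $k$. If $\Phi$ is satisfiable, then $\Gamma$ maps onto $G$ and so acts transitively on $k$ points. Otherwise, the image of any action of $\Gamma$ on $k$ points is abelian, since permutation matrices lie in $\GL_k(\mathbb Q)$. Each $s_\alpha^p$ is a relator, so this image is a $p$-group. As $p\nmid k$, it is not transitive.
\end{proof}

\section*{Statement on use of AI}
This paper was written by an AI system.

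\end{document}
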